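# Tight Universal Bounds on Parameter Modulation–Estimation under Channel Uncertainty, for Every Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract**

A parameter is modulated onto $n$ degrees of freedom and sent over an additive white Gaussian noise (AWGN) channel whose gain is unknown to the transmitter. We ask how much energy a single modulator needs in order to deliver $j$ bits of accuracy at noise level $\sigma_j$, for all $j$ simultaneously. For a scalar parameter and the mean square error (MSE), the answer is

$$\sum_j\sigma_j^2+\frac1n\Big[\sum_j\big(2^{j/n}\sigma_j\big)^{2n/(2n-1)}\Big]^{(2n-1)/n},$$

within an absolute constant factor, for every $2\le n\le\infty$. This holds for every specification with at most $2^n$ levels, and for every specification in which $2^{j/n}\sigma_j$ is unimodal. For the mean absolute error, the corresponding formula needs neither restriction. Vector parameters and higher moments are covered as well.

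Three consequences are derived. First, when the signal-to-noise ratio $S$ is known, Shannon's bound is attainable with one source sample within a fixed number of decibels, uniformly in $n$ and $S$. Second, for non-decreasing $\varphi$, a single modulator can achieve an MSE of order $\varphi(S)S^{-n}$ if and only if $\int^\infty\varphi(S)^{-1/(2n-1)}\,dS/S$ converges. Third, we obtain the exact order of the minimum MSE under fading, including its logarithmic factor.

**Index Terms:** Parameter estimation, modulation, data processing inequality, fading, threshold effect, joint source–channel coding, isoperimetric inequality.

## 1. Introduction

Most lower bounds of estimation theory refer to a given family of signals. A communication engineer is free to choose the family, and so needs *universal* bounds, which hold for all modulators and estimators. The oldest such bound comes from the data processing inequality: with $n$ degrees of freedom at signal-to-noise ratio (SNR) $S$, the MSE is at least of the order of $(1+S)^{-n}$. Shannon [15] already pointed out that modulators which exploit the extra dimensions suffer from a threshold effect.

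Ziv and Zakai [20], [22] sharpened this bound by means of generalized information measures. Merhav [12] continued this line with a Bhattacharyya distance based on many replicas of the channel, and found that its main advantage appears under unknown fading. Without fading and without a bandwidth limitation, the exponent of the minimum MSE is known from the work of Burnashev [3]. The band-limited case was studied by Weinberger and Merhav [18]. They suggested that unequal error protection might improve on quantization followed by channel coding, and left this open.

Under fading, one modulator has to serve at many SNRs, and the basic question is which curves of error versus SNR are possible. Ziv [21] showed that, under regularity conditions, the MSE of a fixed modulator cannot decay faster than $S^{-2}$, whatever the bandwidth. Irregular modulators do better: Taherzadeh and Khandani [16] obtained $S^{-n+o(1)}$ by interleaving digits and inserting guard digits. For fixed $n$, they also gave SNR-dependent modulators within a bounded factor of Shannon's bound. For long source blocks, the question is that of broadcasting a source with bandwidth expansion [2], [14], [17]. Its formulation as a minimum-energy problem for a prescribed distortion–noise profile, with unlimited bandwidth, is due to Köken and Tuncel [9]; see also [10].

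In this work, we solve the minimum-energy problem for a single parameter, within a constant factor that depends neither on the bandwidth nor on the profile. For the MSE, one regime is left open: non-unimodal profiles with more than $2^n$ levels. To the best of our knowledge, neither this characterization nor the exact logarithmic price of not knowing the SNR was available before.

We first state the result (Section 2). The lower bound (Section 3) uses an information measure of the modulator, namely, the largest differential entropy obtainable by a bounded displacement of the transmitted signal. Each level of accuracy is shown to consume a definite part of this entropy. The matching modulator (Section 4) is built from a hierarchy of random partitions of a torus. It uses the ball-carving partitions of [4], and the idea of Mendel and Naor [11] of keeping only points that are far from the cell boundaries at all scales. The resulting estimator is a relative of Whitney's function [19]. Finally, we apply the result to a known SNR, to Ziv's problem, and to fading channels (Section 5).

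## 2. Preliminaries and Main Result

Let $U$ be uniformly distributed over $[0,1]^d$, and let $d<n\le\infty$. A modulator is a Borel map $x:[0,1]^d\to\mathbb R^n$, where $\mathbb R^\infty$ stands for $\ell^2$. Its energy is $E=\mathbf E\|X\|^2$, where $X=x(U)$. The channel output is $X+\sigma Z$, where $Z$ has independent standard Gaussian components. The receiver knows $\sigma$ and the transmitter does not. Our converse bounds also apply, of course, to a receiver that does not know the channel.

Fix $\alpha\ge1$. The normalized distortion is

$$D(\sigma)=\frac1{D_0}\inf_f\mathbf E\|U-f(X+\sigma Z)\|^\alpha,$$

where $D_0$ is the distortion of the best constant estimator, which is the center of the cube. The function $D$ is non-decreasing, and estimators may be assumed to take values in the cube.

A *profile* is a sequence $\sigma_1\ge\sigma_2\ge\dots\ge0$ with $\sigma_1>0$. A modulator *meets* the profile if

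$$D(\sigma_j)\le2^{-\alpha j}\qquad\text{for every }j\text{ with }\sigma_j>0.$$

Let $b=n/d$ be the bandwidth expansion factor, and define

$$a_j=2^{j/b}\sigma_j,\qquad q(\alpha)=\frac{\alpha b}{\alpha b-1},\qquad \Gamma_\alpha=\sum_j\sigma_j^2+\frac1n\|a\|_{q(\alpha)}^2. \tag{1}$$

For $n=\infty$, the last term is omitted. At high resolution, $na_j^2$ is roughly the energy that Shannon's bound demands for the $j$-th requirement alone. The profile is called *unimodal* if $a_j\ge\min\{a_i,a_l\}$ whenever $i<j<l$.

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, **they depend only on $d$ and $\alpha$.**

**Theorem.** *For every $d<n\le\infty$ and every profile:*

*(a) If $\Gamma_\alpha<\infty$, the profile is met by a modulator with $\|x(u)\|^2\le C\,\Gamma_\alpha$ for all $u$.*

*(b) Every modulator that meets the profile has $E\ge c\,\Gamma_1$.*

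*(c) If the profile is unimodal, every modulator that meets it has $E\ge c\,\Gamma_\alpha$.*

Thus, the minimum energy lies between $c\Gamma_\alpha$ and $C\Gamma_\alpha$ in each of the following cases:

1. the profile is unimodal;
2. $\alpha=1$;
3. $n=\infty$;
4. at most $2^n$ of the $\sigma_j$ are positive.

In the last case, Hölder's inequality gives $\|a\|_{q(\alpha)}\le2^d\|a\|_{q(1)}$.

A few observations will be used repeatedly. Since $n\ge d+1$,

$$1-\frac1b\ge\frac1{d+1},\qquad 1\le q(\alpha)\le d+1,\qquad \frac n{\alpha b-1}\le d(d+1),\qquad n^{1/q(\alpha)}\ge cn.$$

Also, $(C^n)^{1/b}=C^d$ is a constant. This is why factors of the form $C^n$ in the distortion will be harmless. Finally, Shannon's lower bound states that for every $V$,

$$I(U;V)\ge d\ln\frac1{\mathbf E\|U-V\|}-C. \tag{2}$$

Together with the capacity formula, it gives

$$D(\sigma)\ge c\,(1+S)^{-\alpha b/2},\qquad S=\frac E{n\sigma^2}. \tag{3}$$

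## 3. Derivation of the Lower Bounds

In this section, we fix a modulator of finite energy that meets the profile.

### 3.1 The Bandwidth-Independent Term

This step follows the usual converse for degraded broadcast channels [1]. Let $U_j=\lfloor2^jU\rfloor$, componentwise. At noise level $\sigma_j$, there is an estimator $V$ with $\mathbf E\|U_j-\lfloor2^jV\rfloor\|\le C$. Hence $H(U_j|X+\sigma_jZ)\le C_0$ for some constant $C_0$. Fix an integer $L$ with $dL\ln2\ge C_0+1$, and let

$$I_i(t)=I(U;\sqrt t\,X+Z\,|\,U_{iL}),\qquad t_i=\sigma_{iL}^{-2},$$

where $t_i$ is defined as long as $\sigma_{iL}>0$. Each $I_i$ is concave and vanishes at zero [8], and $I_0(t)\le tE/2$. By the chain rule, $I_{i-1}(t_i)\ge1+I_i(t_i)$. Therefore,

$$\frac{I_{i-1}(t_i)}{t_i}\ge\sigma_{iL}^2+\frac{I_i(t)}t\qquad\text{for all }t\ge t_i.$$

Iterating, we obtain $E/2\ge\sum_{i\ge1}\sigma_{iL}^2\ge L^{-1}\sum_{j\ge L}\sigma_j^2$. The rate–distortion function is positive at distortion $2^{-\alpha}D_0$, so also $E\ge c\sigma_1^2$. Thus,

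$$E\ge c\sum_j\sigma_j^2. \tag{4}$$

This proves (b) and (c) for $n=\infty$.

### 3.2 An Information Measure Based on Bounded Displacements

From now on $n<\infty$, and we rescale the signals and the noise levels so that $E=n$. A random vector $Y$, jointly distributed with $U$, is a *$t$-displacement* if $\|Y-X\|\le t\sqrt n$ almost surely. Define

$$\rho(t)=\sup\{e^{h(Y)/n}:\ Y\text{ is a }t\text{-displacement}\},\qquad g(t)=1-\frac{\rho(t/6)}{\rho(t)}.$$

Let $B$ be an independent vector, uniformly distributed over the ball of radius $\sqrt n$. This ball contains $[-1,1]^n$, so its volume is at least $2^n$. The function $\rho$ is non-decreasing, and

$$2t\le\rho(t)\le\sqrt{2\pi e}\,(1+t).$$

It will be convenient to replace the Gaussian noise by $B$. Let

$$\varepsilon(t)=\inf_f\mathbf E\|U-f(X+tB)\|,\qquad \delta(t)=\inf_f\big(\mathbf E\|U-f(X+tB)\|^\alpha\big)^{1/\alpha}.$$

Both are positive by (2). The density of $B$ is at most $C^n$ times that of $Z$, and so

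$$\varepsilon(t)\le\delta(t)\le C^nD(t)^{1/\alpha}. \tag{5}$$

If little entropy is gained at some scale, then a maximizing density is nearly invariant under shifts of that size. We denote by $\int\|\nabla p\|$ the total variation of a density $p$.

**Lemma 1.** *Suppose that $g(\tau)<1/2$ and $(t_0,2t_0)\subset(\tau/6,\tau)$. Then, for some $t\in(t_0,2t_0)$, there is a $t$-displacement with finite entropy whose density $p$ satisfies $\int\|\nabla p\|\le2\sqrt n\,g(\tau)/t$.*

*Proof.* The increment of $\ln\rho$ over the interval is at most $-\ln(1-g(\tau))\le2g(\tau)\ln2$. Hence, there is a point of differentiability $t$ with $t\rho'(t)/\rho(t)\le2g(\tau)$.

The admissible laws of $(X,Y)$ form a weakly compact set with bounded second moments, on which $h(Y)$ is upper semicontinuous. So there is a maximizer $Y$, and it has a density $p$. Let $v$ be a smooth, compactly supported vector field with $\|v\|\le1$. For small $\eta>0$, the vector $Y+\eta\sqrt n\,v(Y)$ is a $(t+\eta)$-displacement. By a change of variables, its entropy is

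$$n\ln\rho(t)+\eta\sqrt n\int p\,\operatorname{div}v+O(\eta^2).$$

Consequently, $\int p\operatorname{div}v\le\sqrt n\,\rho'(t)/\rho(t)$. The supremum of the left-hand side over $v$ is the total variation. ∎

The next two lemmas relate the entropy gain to the estimation error. They hold for every modulator with $E=n$, and are proved in Appendices A and B.

**Lemma 2.** *For every $\tau>0$, we have $g(\tau)>0$ and*

$$\tau\,\varepsilon(\tau)^{-1/b}\le C\rho(\tau)\,g(\tau)^{1-1/b}.$$

**Lemma 3.** *For $0<s\le\tau$,*

$$\varepsilon(\tau)\le C^n\Big[\frac\tau s\,\varepsilon(s)+\Big(\frac\tau s\Big)^2\delta(\tau)\,g(s)^{1-1/\alpha}\Big].$$

Lemma 2 is the ordinary data processing bound, strengthened by the factor $g^{1-1/b}$. Lemma 3 says that the error can fall faster than linearly in the noise amplitude only by spending entropy.

### 3.3 Summation over the Scales

Let $\lambda\ge6$ be a constant, to be chosen shortly, and set

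$$\tau_k=\lambda^{-k},\qquad\rho_k=\rho(\tau_k),\qquad g_k=1-\frac{\rho_{k+1}}{\rho_k}\ge g(\tau_k),$$

$$Q_k=\tau_k\,\varepsilon(\tau_k)^{-1/b},\qquad v_k=\tau_k^{-b}D(\tau_k)^{1/\alpha}.$$

By (5) and Lemma 2,

$$Q_k^{-b}\le C^nv_k,\qquad Q_k\le C\rho_k\,g_k^{1-1/b}\le C. \tag{6}$$

Apply Lemma 3 with $\tau=\tau_k$ and $s=\tau_{k+1}$, and divide by $\tau_k^b$. The coefficient of $Q_{k+1}^{-b}$ is $(C^d\lambda^{-(1-1/b)})^b$. We can therefore fix $\lambda$, depending only on $d$ and $\alpha$, so that

$$Q_k^{-b}\le\tfrac12(64\,Q_{k+1})^{-b}+C^nv_k\,g_{k+1}^{1-1/\alpha}. \tag{7}$$

Let $j_k$ be the number of indices $j$ with $\sigma_j\ge\tau_k$, which is finite by (4), and let $\beta_k=\tau_k2^{j_k/b}$. We consider only those $k\ge1$ for which $j_k\ge1$. Since the profile is met,

$$v_k\le\beta_k^{-b},\qquad\text{and hence}\qquad\beta_k\le CQ_k. \tag{8}$$

For $q=q(1)$ or $q=q(\alpha)$, it suffices to show that

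$$\sum_k\beta_k^q\le C. \tag{9}$$

Indeed, the indices with $\tau_k<\sigma_j\le\tau_{k-1}$ contribute to $\sum_ja_j^q$ at most

$$(\lambda\tau_k)^q\sum_{j\le j_k}2^{jq/b}\le Cn\beta_k^q.$$

The indices with $\sigma_j>1$ satisfy $j\le Cn$ by (3). The sum of their $a_j$ is therefore at most $Cn$, by (4) and the Cauchy–Schwarz inequality. So (9) implies $\|a\|_q\le Cn$, that is, $\|a\|_q^2/n\le CE$.

*Proof of part (b).* For $q=q(1)$, eqs. (6) and (8) give

$$\beta_k^q\le C\rho_k^qg_k\le C(\rho_k-\rho_{k+1}),$$

and (9) follows by telescoping. ∎

*Proof of part (c).* Let $q=q(\alpha)$. Call $k$ a *fall* if $\beta_{k+1}<\beta_k/4$. We first claim that

$$\beta_{k+1}\ge\tfrac12\min\{\beta_k,\beta_l\}\qquad\text{for all }l>k+1.$$

If $j_l=j_{k+1}$, then $\beta_l\le\beta_{k+1}$. Otherwise, $j=j_{k+1}+1$ satisfies $j_k<j\le j_l$, and unimodality gives

$$2\beta_{k+1}\ge a_j\ge\min\{a_{j_k},a_{j_l}\}\ge\min\{\beta_k,\beta_l\}.$$

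This proves the claim. After a fall at $k$, all later terms are therefore below $\beta_k/2$. Since $\beta_k\le C$,

$$\sum_{k\text{ is a fall}}\sqrt{\beta_k}\le C. \tag{10}$$

Call $k$ *flat* if $Q_{k+1}>Q_k/64$. For a flat index, the first term on the right-hand side of (7) can be absorbed into the left-hand side, and so

$$\beta_k\le CQ_k\,g_{k+1}^{(1-1/\alpha)/b}. \tag{11}$$

Given $k$, let $k+i$, $i\ge0$, be the first index that is flat or a fall. Up to that index,

$$\beta_k\le4^i\beta_{k+i},\qquad Q_{k+i}\le64^{-i}Q_k.$$

Such an index exists, since otherwise these inequalities and (8) would force $\beta_k=0$.

Suppose that $k+i$ is flat. Both $g_k$ and $g_{k+i+1}$ are at most $1-\rho_{k+i+2}/\rho_k$. Moreover,

$$\Big(1-\frac1b\Big)+\frac{1-1/\alpha}b=\frac1q.$$

Thus, (11) and (6) give $\beta_k\le C16^{-i}\rho_k(1-\rho_{k+i+2}/\rho_k)^{1/q}$, and hence

$$\beta_k^q\le C\,16^{-i}(\rho_k-\rho_{k+i+2}).$$

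The sum of the right-hand side over all pairs $(k,i)$ is at most $C\sum_i(i+2)16^{-i}$.

Suppose instead that $k+i$ is a fall. Then

$$\beta_k^q\le C\beta_k\le C4^i\sqrt{\beta_{k+i}\,Q_{k+i}}\le C2^{-i}\sqrt{\beta_{k+i}}.$$

The sum over all such pairs is bounded by (10). This proves (9). ∎

## 4. Construction of the Modulator

We now prove part (a). Let $n<\infty$, $q=q(\alpha)$ and $J=\lceil n/2\rceil$. Define

$$r=C_1\Big(\sum_{i\ge1}a_{iJ}^q\Big)^{1/q},$$

where $C_1\ge1$ is a constant to be chosen. Since $a_j\ge c\,a_{iJ}$ for $(i-1)J<j\le iJ$,

$$nr^2\le\frac Cn\|a\|_q^2. \tag{12}$$

The transmitted signal is the sum of two parts. A fine signal, with values in $[0,r]^n$, serves the levels $j\ge J$. A coarse signal serves the others. If $r=0$, the fine signal is absent.

### 4.1 The Fine Signal

We measure amplitudes in units of $r$ and work on the torus $\mathbb R^n/\mathbb Z^n$, as the receiver may reduce its observation modulo 1. Volume is denoted by $|\cdot|$. Let $\gamma_k>0$, $k\ge1$, be numbers with $\sum_k\gamma_k\le1/2$, to be specified later. Let $R_k=2^{-k}\sqrt n/5$. A ball of radius $R_k$ has volume at most $2^{-kn}$, because $\sqrt{2\pi e}<5$.

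To form the partition of level $k$, draw independent uniform centers until the balls of radius $R_k$ around them cover the torus. Assign each point to the first ball that contains it. Call a point *safe* if the first center within distance $(1+\gamma_k)R_k$ of it is in fact within distance $(1-\gamma_k)R_k$. The ball of radius $\gamma_kR_k$ around a safe point lies in one cell. Let $N_k$ be the set of unsafe points.

A ball in the torus has the volume of the intersection of a Euclidean ball with a concentric unit cube. Shrinking its radius by a factor $\theta<1$ therefore retains at least a fraction $\theta^n$ of its volume. So each point is safe with probability at least

$$\Big(\frac{1-\gamma_k}{1+\gamma_k}\Big)^n\ge\pi_k:=e^{-3n\gamma_k}.$$

We fix the partitions one at a time. Let $G_0$ be the torus and $G_k=G_{k-1}\setminus N_k$. The ratio $|G_k|/|G_{k-1}|$ lies in $[0,1]$ and has mean at least $\pi_k$. It is thus at least $\pi_k^2$ with probability at least $\pi_k/(1+\pi_k)\ge e^{-3n/2}/2$. Also, $\mathbf E|N_k|\le3n\gamma_k$. By Markov's inequality, some realization satisfies both

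$$|G_k|\ge e^{-6n\gamma_k}|G_{k-1}|\qquad\text{and}\qquad|N_k|\le12n\,e^{3n/2}\gamma_k.$$

The set $G=\bigcap_kG_k$ then has volume at least $e^{-3n}$. Let $\mu$ be the uniform distribution over $G$.

The common refinements of the first $k$ partitions, $k=1,2,\dots$, form a tree of cells. Assign to these cells nested closed subintervals of $[0,1]$, in lexicographic order, with lengths equal to their $\mu$-measures. The intervals of generation $k$ have lengths at most $e^{3n}2^{-kn}$. Every point $y$ of the torus thus determines one point $F(y)\in[0,1]$. The map $F$ carries $\mu$ to the uniform distribution. Since the diameters of the cells tend to zero, $F$ is one-to-one outside the $\mu$-null set that is mapped to endpoints of intervals.

Let $\psi:[0,1]\to[0,1]^d$ be a Peano curve that is measure preserving, one-to-one outside a null set, and Hölder continuous of order $1/d$ [13]. For $d=1$, take the identity. The estimator is $f=\psi\circ F$. The fine signal is $X'=f^{-1}(U)\in G$, which is defined almost everywhere and has distribution $\mu$.

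If two points are first separated at level $k$, their images under $f$ differ by at most $C^n2^{-kb}$. Now fix a noise vector $z$, and suppose that the partition of level $k$ separates $x\in G$ from $x+z$. Then $\|z\|>\gamma_kR_k$. Furthermore, with $m=\lceil\|z\|/(\gamma_kR_k)\rceil$, one of the points $x+iz/m$, $0\le i<m$, lies in $N_k$. The set of such $x$ has $\mu$-measure at most

$$\frac{m|N_k|}{|G|}\le C^n\frac{\|z\|}{R_k}.$$

Substitute $z=sZ$. Bound the indicator of $\|z\|>\gamma_kR_k$ either by $1$ or by $(\|z\|/\gamma_kR_k)^{2\alpha b}$, and use $\mathbf E(\|Z\|/\sqrt n)^{1+2\alpha b}\le C^n$. The normalized distortion at noise level $s$ is then at most

$$C^n\sum_{k\ge1}s\,2^{-k(\alpha b-1)}\min\Big\{1,\Big(\frac{2^ks}{\gamma_k}\Big)^{2\alpha b}\Big\}. \tag{13}$$

Suppose that for some $l\ge1$,

$$\gamma_k\ge2^{-(l-k)/2}\,2^ls\qquad\text{for all }k\le l. \tag{14}$$

For $k\le l$, the $k$-th term of the sum in (13) is then at most $2^{-(l-k)}s\,2^{-l(\alpha b-1)}$. The terms with $k>l$ are dominated by a geometric series with ratio at most $2^{-1/d}$. Hence, (13) is at most $C_2^n\,s\,2^{-l(\alpha b-1)}$, where $C_2$ does not depend on $C_1$.

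It remains to choose $\{\gamma_k\}$. For each $i\ge1$ with $s_i:=\sigma_{iJ}/r>0$, let $l_i$ be the smallest positive integer such that

$$C_2^n\,s_i\,2^{-l_i(\alpha b-1)}\le\tfrac12\,2^{-\alpha(i+1)J}.$$

By minimality,

$$2^{l_i}s_i\le2s_i+C\big(2^{\alpha iJ}s_i^{\alpha b}\big)^{1/(\alpha b-1)}=2s_i+C\Big(\frac{a_{iJ}}r\Big)^q.$$

Also, $s_i\le2^{-iJ/b}/C_1\le2^{-i/2}/C_1$. Therefore, $\sum_i2^{l_i}s_i\le C/C_1$. Set

$$\gamma_k=2^{-k-2}+\sum_{i:\ l_i\ge k}2^{-(l_i-k)/2}\,2^{l_i}s_i.$$

For a large enough constant $C_1$, we have $\sum_k\gamma_k\le1/2$, and (14) holds for every pair $(s_i,l_i)$. The bound (13) increases with $s$. The fine signal thus yields normalized distortion at most $2^{-\alpha j}/2$ at noise level $\sigma_j$, for every $j\ge J$.

### 4.2 The Coarse Signal

Let $2^I\le J<2^{I+1}$. Select disjoint groups of coordinates of sizes $2^i$, $i=0,\dots,I$. Their total size is at most $2J-1\le n$. Group $i$ conveys the dyadic cube of side $2^{-2^{i+1}}$ that contains $U$, which is one of $(4^d)^{2^i}$ messages. Let

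$$\ell_i=C_3\,2^{i/2}(\sigma_{2^i}+r),$$

where $C_3\ge2$ is a large constant. By the volume bound for a maximal packing, there is a code of this size in $\mathbb R^{2^i}$ with minimum distance $2\ell_i$ and norms at most $2\cdot4^d\ell_i$. We add its codeword to the fine signal in group $i$. By (12),

$$\|x(u)\|^2\le Cnr^2+C\sum_i2^i\sigma_{2^i}^2\le C\,\Gamma_\alpha.$$

In group $i$, the fine signal has norm at most $\ell_i/2$. By the Chernoff bound for the norm of the noise, nearest-neighbor decoding of this group errs with probability at most

$$2^{2^i/2}\exp\{-\ell_i^2/(16\sigma^2)\}. \tag{15}$$

For $j<J$, the receiver decodes the group with $2^i\le j<2^{i+1}$ and outputs the center of the decoded cube. The quantization error contributes at most $2^{-\alpha j}/2$, and $\ell_i^2/\sigma_j^2\ge C_3^2j/2$.

For $j\ge J$, the receiver decodes group $I$, whose message determines the entire coarse signal. It subtracts this signal and applies $f$. If $iJ\le j<(i+1)J$, then $r/\sigma_j\ge2^{i/2}$, and so

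$$\ell_I^2/\sigma_j^2\ge C_3^2\,2^I(1+2^i)\ge C_3^2j/2.$$

In both cases, (15) is at most $2^{j/2}e^{-C_3^2j/32}$. For a large enough $C_3$, decoding errors add at most $2^{-\alpha j}/2$ to the normalized distortion, and the profile is met.

For $n=\infty$, take $r=0$ and use one group for every $i\ge0$. This completes the proof of the theorem. ∎

## 5. Application to Estimation over the AWGN Channel

### 5.1 Known SNR

Let $\sigma_j=\sigma$ for $j\le K$, and $\sigma_j=0$ otherwise. Bounding $\|a\|_{q(\alpha)}$ by $\|a\|_1$, we obtain

$$\Gamma_\alpha\le K\sigma^2+Cn\sigma^2(2^{K/b}-1)^2\le Cn\sigma^2(4^{K/b}-1).$$

Choosing the largest $K\ge0$ allowed by the energy, and recalling (3), gives the following.

**Corollary 1.** *For all finite $n>d$ and all $S>0$, the minimum normalized distortion satisfies*

$$c\,(1+S)^{-\alpha b/2}\le D^*(n,S)\le2^\alpha(1+cS)^{-\alpha b/2}.$$

Thus, apart from a constant prefactor, no universal bound can improve on the ordinary data processing bound by more than a fixed number of decibels, at any bandwidth.

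For $d=1$, the optimum exponent per degree of freedom is $\frac\alpha2\ln S+O(1)$ at high SNR. In comparison, quantization followed by a rate-$R$ channel code guarantees the smaller of $\alpha R$ and the reliability function. The sphere-packing argument bounds the latter by $S/[2(e^{2R}-1)]$. That guarantee, which is the achievability bound of [18], is therefore at most $\frac\alpha2(\ln S-\ln\ln S)+O(1)$. Unequal error protection does improve on it, and the improvement is unbounded as $S\to\infty$.

### 5.2 One Modulator for All SNRs

In the next two corollaries, $n>d$ is fixed and finite, constants may depend on it, and we write $S=\sigma^{-2}$.

**Corollary 2.** *Let $\varphi\ge1$ be non-decreasing. There exists a modulator of finite energy with $D=O(\varphi(S)S^{-\alpha b/2})$ as $S\to\infty$ if and only if*

$$\int_1^\infty\varphi(S)^{-1/(\alpha b-1)}\,\frac{dS}S<\infty.$$

The proof is given in Appendix C. For a scalar parameter, a single modulator can achieve an MSE of order

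$$S^{-n}(\ln S)^{2n-1+\eta}$$

for every $\eta>0$, and none can do so for $\eta=0$. This is a sharp form of Ziv's limitation, and it requires no regularity conditions.

### 5.3 The AWGN Channel with Fading

Let the output be $AX+\sigma Z$, with $E\le n$. The gain $A$ is independent of $U$ and $Z$, and is known only to the receiver. Suppose that on $(0,1)$, the density of $|A|$ lies between two positive multiples of $a^{2\kappa-1}$. The Gaussian gain of [12] has $\kappa=1/2$, and Rayleigh fading with $L$-fold diversity combining has $\kappa=L$.

**Corollary 3.** *As $S\to\infty$, the minimum of $\mathbf E\,D(\sigma/|A|)$ over all modulators lies between two positive multiples of*

$$\begin{cases}S^{-\kappa},&\kappa<\alpha b/2,\\ S^{-\kappa}(\ln S)^{\alpha b},&\kappa=\alpha b/2,\\ S^{-\alpha b/2},&\kappa>\alpha b/2.\end{cases}$$

The proof is given in Appendix D. The powers of $S$ agree with those known for long blocks [7]. In the critical case, even the best bound for a known gain, averaged over $A$, gives only $S^{-\kappa}\ln S$. For the MSE of a scalar parameter, channel uncertainty at the transmitter thus costs a further factor of order $(\ln S)^{2n-1}$.

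## 6. Conclusion

The energy needed to modulate a parameter for an unknown SNR is governed by two norms of the required profile. One is independent of the bandwidth. The other accounts for the volume lost to the gaps between decoding regions at all scales. Shannon's bound is essentially attainable at any one SNR, whereas a modulator that serves all SNRs pays a logarithmic price, which is given by an exact integral test.

Two questions remain. The constants were not optimized, and they depend on the dimension of the parameter. Also, for $\alpha>1$ and non-unimodal profiles with more than exponentially many levels, $\Gamma_1$ and $\Gamma_\alpha$ may differ by an unbounded factor. We have not determined the minimum energy in that regime.

## Appendix A

**Proof of Lemma 2**

Write $g=g(\tau)$. Since $X+\tau B$ is a $\tau$-displacement, (2) gives

$$d\ln\frac1{\varepsilon(\tau)}-C\le h(X+\tau B)-h(\tau B)\le n\ln\frac{\rho(\tau)}{2\tau}.$$

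This proves the lemma for $g\ge1/2$. Assume that $g<1/2$, and take $t\in(\tau/4,\tau/2)$, $Y$ and $p$ from Lemma 1.

Let $f$ be an estimator with $\mathbf E\|U-f(X+\tau B)\|\le2\varepsilon(\tau)$. Let $\omega$ be the density proportional to $(1-\|z\|/(t\sqrt n))_+$, and let $\bar f=f*\omega$. This is a Lipschitz function. Both $\omega$ and $t\|\nabla\omega\|$ are at most $n+1$ times the density of $tB$. The ball of radius $t\sqrt n$ around $Y$ lies in the ball of radius $\tau\sqrt n$ around $X$, and the ratio of their volumes is at most $4^n$. Since $\int\nabla\omega=0$, we may subtract $U$ from $f$ when differentiating the convolution. It follows that

$$\mathbf E\|U-\bar f(Y)\|+t\,\mathbf E\|\nabla\bar f(Y)\|\le\varepsilon':=C^n\varepsilon(\tau). \tag{A.1}$$

For $\Delta\ge\varepsilon'$, let $W=\bar f(Y)+T$, where $T$ is independent and has density $\phi(w)\propto e^{-\|w\|/\Delta}$ on $\mathbb R^d$. Then $U\to Y\to W$ is a Markov chain, and $\mathbf E\|U-W\|\le C\Delta$. By the data processing inequality and (2),

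$$h(Y|W)\le h(Y)-I(U;W)\le n\ln\rho(\tau)+d\ln\Delta+C. \tag{A.2}$$

The isoperimetric inequality, in its Sobolev form [6], states that

$$\int\|\nabla u\|\ge n\,V_n^{1/n}\|u\|_{n/(n-1)}$$

for every function $u$ of bounded variation on $\mathbb R^n$. Here $V_n\ge(2/\sqrt n)^n$ is the volume of the unit ball. If $u$ is a density, Jensen's inequality gives $\|u\|_{n/(n-1)}\ge e^{-h(u)/n}$. Apply this to the conditional density of $Y$ given $W$, and average over $W$. By the convexity of the exponential function and the product rule,

$$2\sqrt n\,e^{-h(Y|W)/n}\le\int dw\int\big\|\nabla_y[p(y)\phi(w-\bar f(y))]\big\|\le\int\|\nabla p\|+\frac{\mathbf E\|\nabla\bar f(Y)\|}\Delta.$$

Substituting Lemma 1, (A.1) and (A.2), we obtain

$$\frac{c\,\tau\,\Delta^{-1/b}}{\rho(\tau)}\le2g+\frac{\varepsilon'}\Delta.$$

Since $b>1$, letting $\Delta\to\infty$ shows that $g>0$. The choice $\Delta=\varepsilon'/g$ completes the proof. ∎

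## Appendix B

**Proof of Lemma 3**

Write $g=g(s)>0$. If $g\ge1/2$, the assertion follows from $\varepsilon(\tau)\le\delta(\tau)$. Otherwise, take $t\in(s/6,s/3)$ and $Y$ from Lemma 1. Let $\tilde Y=Y+tB'$, where $B'$ is an independent copy of $B$. Convolution does not increase the total variation. Hence, a shift by $z$ changes the density of $\tilde Y$ by at most $2\sqrt n\,g\|z\|/t$ in $L^1$.

Let $f$ satisfy $\mathbf E\|U-f(X+sB)\|\le2\varepsilon(s)$. For $\|v\|\le t\sqrt n$, the conditional density of $\tilde Y+v$ given $U$ is at most $6^n$ times that of $X+sB$. Therefore,

$$\mathbf E\|U-f(\tilde Y+v)\|\le2\cdot6^n\varepsilon(s). \tag{B.1}$$

Let $m=\lceil2\tau/t\rceil\le13\tau/s$. Fix $\theta>0$ and a vector $z$ with $\|z\|\le2\tau\sqrt n$, and define

$$\chi(y)=\min\{\theta,\|f(y+z/m)-f(y)\|\}.$$

By (B.1) with $v=0$ and $v=z/m$, we have $\mathbf E\chi(\tilde Y)\le4\cdot6^n\varepsilon(s)$. By the bound on shifts, for $0\le i<m$,

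$$\mathbf E\chi(\tilde Y+iz/m)\le4\cdot6^n\varepsilon(s)+2nmg\theta.$$

Summing over $i$ and using the triangle inequality,

$$\mathbf E\min\{\theta,\|U-f(\tilde Y+z)\|\}\le C^n[m\,\varepsilon(s)+m^2g\theta].$$

Now average over $z=2\tau B$. Since $\|\tilde Y-X\|\le\tau\sqrt n$, the conditional density of $\tilde Y+2\tau B$ given $U$ is at least $2^{-n}$ times that of $X+\tau B$. Thus, $V_1=f(X+\tau B)$ satisfies

$$\mathbf E\min\{\theta,\|U-V_1\|\}\le C^n[m\,\varepsilon(s)+m^2g\theta]. \tag{B.2}$$

Let $V_2$ be an estimator based on $X+\tau B$ with $\mathbf E\|U-V_2\|^\alpha\le2\delta(\tau)^\alpha$. Put $V=V_1$ if $\|V_1-V_2\|\le\theta$, and $V=V_2$ otherwise.

Suppose first that $\|U-V_2\|\le\theta/2$. If $V=V_1$, then $\|U-V_1\|\le3\theta/2$. If $V=V_2$, then $\|U-V_1\|>\theta/2$. In both cases, $\|U-V\|\le2\min\{\theta,\|U-V_1\|\}$. Suppose next that $\|U-V_2\|>\theta/2$. Then $\|U-V\|\le3\|U-V_2\|$. Altogether,

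$$\|U-V\|\le2\min\{\theta,\|U-V_1\|\}+3(2/\theta)^{\alpha-1}\|U-V_2\|^\alpha.$$

Taking expectations, using (B.2), and choosing $\theta=\delta(\tau)g^{-1/\alpha}$ completes the proof. ∎

## Appendix C

**Proof of Corollary 2**

Let $q=q(\alpha)$, $r_j=2^{-j/b}$ and $\xi(\sigma)=\varphi(\sigma^{-2})^{-1/(\alpha b)}$, with $\xi(0)=0$. The function $\xi$ is non-decreasing and at most 1. The desired performance is $D(\sigma)=O((\sigma/\xi(\sigma))^{\alpha b})$. By monotonicity, the integral, the series $\sum_j\xi(r_j)^q$ and the series $\sum_j\xi(r_j^2)^q$ converge or diverge together.

Suppose that they converge. The profile $\sigma_j=r_j\xi(r_j)$ has $\Gamma_\alpha<\infty$, so it is met by some modulator. If $\sigma/\xi(\sigma)>r_1$, the required bound follows from $D\le1$. Otherwise, let $j$ be the largest index with $r_j\ge\sigma/\xi(\sigma)$. Then $r_j\ge\sigma$, and so $\sigma_j\ge r_j\xi(\sigma)\ge\sigma$. Consequently,

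$$D(\sigma)\le r_j^{\alpha b}\le2^\alpha(\sigma/\xi(\sigma))^{\alpha b}.$$

Conversely, suppose that they diverge, and that $D(\sigma)\le2^{\alpha j_0}(\sigma/\xi(\sigma))^{\alpha b}$ for all $\sigma\le1$ and some integer $j_0\ge0$. Define

$$w_j=\sup\{w\in[0,1]:\ w\le\xi(wr_j)\}.$$

This sequence is non-increasing, and the monotonicity of $\xi$ gives $w_j\le\xi(w_jr_j)$. If $\xi(r_j^2)\ge r_j$, then $w=\xi(r_j^2)$ belongs to the above set. Hence,

$$\sum_jw_j^q\ge\sum_j\big[\xi(r_j^2)^q-r_j^q\big]=\infty.$$

In particular, all $w_j$ are positive, and $D(w_jr_j)\le2^{-\alpha(j-j_0)}$. The modulator thus meets the profile $\sigma_j=w_{j+j_0}r_{j+j_0}$, which is unimodal and has $\Gamma_\alpha=\infty$. This contradicts part (c) of the theorem. ∎

## Appendix D

**Proof of Corollary 3**

For the upper bounds, let $q=q(\alpha)$ and $K=\lceil b\log_2(1/\sigma)\rceil$. Take $\sigma_j=c\,w_j2^{-j/b}$ for $j\le K$, and $\sigma_j=0$ otherwise. In the three cases, respectively, choose

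$$w_j=2^{-\eta j},\qquad w_j=K^{-1/q},\qquad w_j=2^{-\eta(K-j)},$$

with a small $\eta\in(0,1/b)$. In each case $\|w\|_q$ is bounded, so for a small $c$, the profile can be met with $E\le n$. Since $\Pr\{|A|<a\}\le Ca^{2\kappa}$ for all $a>0$,

$$\mathbf E\,D(\sigma/|A|)\le2^{-\alpha K}+C\sum_{j\le K}2^{-\alpha j}(\sigma/\sigma_j)^{2\kappa}.$$

In the first case, the sum is of the order of its first term, and in the third case, of its last term. In the critical case, each of its $K$ terms is $O(\sigma^{\alpha b}K^{\alpha b-1})$. This gives the three upper bounds.

In the non-critical cases, the lower bounds follow from (3), applied on the events $|A|\le\sigma$ and $|A|\le1$, respectively.

In the critical case, we may assume that $E=n$. We use (6) and (7), which hold for every such modulator. Let $K$ now be the number of indices $k\ge1$ with $\tau_k\ge\sigma$, which is of order $\ln S$. The event $\tau_k\le\sigma/|A|<\tau_{k-1}$ has probability at least $c(\sigma/\tau_k)^{\alpha b}$, and so

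$$\mathbf E\,D(\sigma/|A|)\ge c\,\sigma^{\alpha b}\sum_{k\le K}v_k^\alpha. \tag{D.1}$$

Let $\nu=1-1/\alpha$ and $u_k=\rho_k^\nu Q_k^{-b}$. Then

$$u_k\le\tfrac12u_{k+1}+Cv_k(\rho_k-\rho_{k+2})^\nu.$$

If $\rho_{k+1}\ge\rho_k/2$, this follows from (7) and $\rho_kg_{k+1}\le\rho_k-\rho_{k+2}$. Otherwise, it follows from the first inequality in (6). Summing over $k<K$, and using $u_K\le Cv_K$ and Hölder's inequality, we obtain

$$\sum_{k\le K}u_k\le C\Big(\sum_{k\le K}v_k^\alpha\Big)^{1/\alpha}.$$

On the other hand, the second inequality in (6) gives $u_k\ge c(\rho_k-\rho_{k+1})^{1-b}$. These increments have a bounded sum, so Jensen's inequality yields $\sum_{k\le K}u_k\ge cK^b$. Substitution into (D.1) gives the lower bound $c\,\sigma^{\alpha b}K^{\alpha b}$. ∎
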